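# A short proof of the dimension formula for path-dependent shrinking targets on self-affine sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koivusalo, Liao, Morris and Rams computed the Hausdorff dimension of path-dependent shrinking target sets for generic completely reducible affine iterated function systems, for almost every target centre. We give a short proof of their theorem. The mass distribution is read off directly from the sums defining the pressure, at times when these sums reach a record value. The proof gives the dimension formula for every centre. An example shows that complete reducibility cannot be omitted.

## 1. The theorem

Fix invertible real $d\times d$ matrices $T_1,\dots,T_N$ with $\|T_i\|<\frac12$. They are *completely reducible* if $\mathbb R^d$ is a direct sum of common invariant subspaces on each of which they act irreducibly.

Let $\Sigma=\{1,\dots,N\}^{\mathbb N}$, and let $\Sigma_*$ be the set of finite words, including the empty word $\varnothing$. Write $[w]$ for the cylinder of $w$, write $u\preceq w$ if $u$ is a prefix of $w$, and put $T_w=T_{w_1}\cdots T_{w_n}$ for $w=w_1\cdots w_n$. For $a=(a_1,\dots,a_N)\in\mathbb R^{dN}$, the system $\{T_i+a_i\}$ has coding map
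$$\pi_a(\mathbf i)=\sum_{n\ge0}T_{\mathbf i|_n}a_{i_{n+1}}.$$
If $\alpha_1\ge\dots\ge\alpha_d$ are the singular values of $T_w$, set
$$\phi^s(w)=\begin{cases}\alpha_1\cdots\alpha_k\,\alpha_{k+1}^{s-k},&0\le s<d,\ k=\lfloor s\rfloor,\\ |\det T_w|^{s/d},&s\ge d.\end{cases}$$

Let $\ell:\Sigma_*\to[0,\infty)$ satisfy $\ell(\varnothing)=0$ and, for some constant $\kappa$,
$$|\ell(uv)-\ell(u)-\ell(v)|\le\kappa\qquad(u,v\in\Sigma_*).\tag{1}$$
Given a centre $\mathbf j\in\Sigma$, the *target* of a word $v$ is $\tau(v)=\mathbf j|_{\lfloor\ell(v)\rfloor}$. The shrinking target set and its pressure are defined by
$$R(\mathbf j,\ell)=\{\mathbf i\in\Sigma:\ \mathbf i\in[v\,\tau(v)]\text{ for infinitely many }v\in\Sigma_*\},$$
$$P_n(s,\mathbf j)=\frac1n\log\sum_{|v|=n}\phi^s(v\,\tau(v)),\qquad P^*(s,\mathbf j)=\limsup_{n\to\infty}P_n(s,\mathbf j).$$

**Theorem.** *Suppose that $T_1,\dots,T_N$ are completely reducible.*

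**(a)** *For every $\mathbf j\in\Sigma$, the function $P^*(\cdot,\mathbf j)$ has a unique zero $s_0$, and*
$$\dim_H\pi_a(R(\mathbf j,\ell))=\min\{s_0,d\}\quad\text{for Lebesgue-almost every }a.$$

**(b)** *For every ergodic shift-invariant probability measure $\mu$ on $\Sigma$ there is a function $P_\mu$ such that, for $\mu$-almost every $\mathbf j$,*
$$\lim_{n\to\infty}P_n(s,\mathbf j)=P_\mu(s)\quad\text{for all }s\ge0.$$

### Previous results

For targets that do not depend on the path, Koivusalo and Ramírez [KR] proved a formula of this kind assuming $\phi^s(uv)\ge c\,\phi^s(u)\phi^s(v)$. Bárány and Troscheit [BT] allowed a connecting word of one fixed length between $u$ and $v$, and treated arbitrary path-independent sequences of target cylinders. See [HHL] for a recent survey.

The best previous result in the present setting is the main theorem of Koivusalo, Liao, Morris and Rams [KLMR]. It consists of (b), together with (a) for $\mu$-almost every $\mathbf j$, under the additional assumption that $\ell(\mathbf i|_n)\to\infty$ for all $\mathbf i$. Theirs is the only proof I know of.

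That proof starts from a structure theorem of Käenmäki and Morris [KM, Theorem 5.1] (see also [BM]), which splits $\phi^s$ into quasi-multiplicative pieces. Building on [BT], it then forms "modular" words from long blocks and connecting words, and compares several pressures on these words. Finally it transports a Bernoulli measure on blocks to $\Sigma$, controls the resulting overlaps, and lets the block length tend to infinity.

### What is new

The main new step is Lemma 2, a direct construction of the measure. It replaces the modular words, their pressures, the Bernoulli measure and the overlap count. It uses no ergodic theory and no growth condition on $\ell$, which is why (a) holds for every centre.

We keep the idea of splitting $\phi^s$, but we do not need the structure theorem. Rational $s$ suffice, and for these the splitting has a short proof (Lemma 1). Part (b) follows the outline in [KLMR], and the covering and energy arguments are Falconer's [Fa]. The proof ends in Section 5. Section 6 gives an example showing that the theorem fails without complete reducibility.

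### Quoted results

We use Kingman's subadditive ergodic theorem, Fekete's lemma, the energy criterion for Hausdorff dimension, and the following two classical facts.

**Chevalley's theorem** ([C]; see also [Se]). *Over a field of characteristic zero, the tensor product of two finite-dimensional completely reducible representations of any group is completely reducible.*

**Transversality** ([Fa, Lemma 3.1], [So, Proposition 3.1]). *Let the $T_i$ be invertible with $\|T_i\|<\frac12$, let $t\in(0,d)$ be a non-integer, and let $B\subset\mathbb R^{dN}$ be a ball. There is $C$ such that, whenever distinct $\mathbf i,\mathbf k\in\Sigma$ have longest common prefix $w$,*
$$\int_B|\pi_a(\mathbf i)-\pi_a(\mathbf k)|^{-t}\,da\le\frac{C}{\phi^t(w)}.\tag{2}$$

### Conventions

Replacing $\ell$ by $\lfloor\ell\rfloor$ and $\kappa$ by $\kappa+2$, we assume that $\ell$ is integer-valued. By (1), $\ell(v)\le L|v|$ with $L=\kappa+\max_i\ell(i)$.

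We write $X\lesssim Y$ if $X\le CY$ for a constant $C$ that does not depend on any finite word or word length.

## 2. Splitting $\phi^s$ for rational $s$

Call $\psi:\Sigma_*\to(0,1]$ a *weight* if $\psi(\varnothing)=1$ and there are $\beta\in(0,1)$ and an integer $K\ge0$ such that, for all words $u,v$,
$$\beta^{|v|}\psi(u)\le\psi(uv)\le\psi(u)\psi(v),\tag{W1}$$
$$\psi(u)\psi(v)\lesssim\sum_{|c|\le K}\psi(ucv).\tag{W2}$$

**Lemma 1.** *If $T_1,\dots,T_N$ are completely reducible and $s>0$ is rational, there is a finite set $\Psi_s$ of weights such that*
$$\max_{\psi\in\Psi_s}\psi(w)\le\phi^s(w)\lesssim\max_{\psi\in\Psi_s}\psi(w)\qquad(w\in\Sigma_*).$$

The use of tensor powers for rational $s$ is taken from Morris [M, §5]. Property (W2) for irreducible matrices is due to Feng [Fe, Proposition 2.8], and we include its proof.

*Proof.* For $s\ge d$ the function $\phi^s$ is multiplicative, so it is itself a weight. Otherwise write $s=k+b/q$ with integers $0\le k<d$ and $0\le b<q$, and put
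$$\rho(T)=(\wedge^kT)^{\otimes(q-b)}\otimes(\wedge^{k+1}T)^{\otimes b}.$$
We have $\|\wedge^kT_w\|=\alpha_1\cdots\alpha_k$, and Euclidean operator norms multiply under tensor products. Hence
$$\|\rho(T_w)\|=\phi^s(w)^q.$$

Regard $\rho$ as a representation of the group generated by the $T_i$. In finite dimensions, a subspace invariant under the generators is invariant under this group. Since $\rho$ is a quotient of a tensor power of $\mathbb R^d$, Chevalley's theorem shows that it is a direct sum of irreducible representations. For each summand $V$, put
$$M_w=\rho(T_w)|_V,\qquad\psi(w)=\|M_w\|^{1/q}.$$
Let $\Psi_s$ consist of these functions. The comparison with $\phi^s$ holds because the decomposition is fixed. Property (W1) holds with $\beta=\min_i\|M_i^{-1}\|^{-1/q}$.

For (W2), choose $K$ so that the $M_c$ with $|c|\le K$ have the same linear span as all the $M_c$. Let $X,Y\in\operatorname{End}(V)$ be nonzero. The subspace $\sum_cM_cYV$ is nonzero and invariant, so it equals $V$. Thus $XM_cY\ne0$ for some $c$ with $|c|\le K$. By homogeneity and compactness of the unit sphere, there is $\delta>0$ with
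$$\max_{|c|\le K}\|XM_cY\|\ge\delta\|X\|\|Y\|\quad\text{for all }X,Y.$$
Take $X=M_u$ and $Y=M_v$. ∎

## 3. The measure

Fix any centre $\mathbf j$ and any weight $\psi$, and put
$$Z_n=\sum_{|v|=n}\psi(v\,\tau(v)).$$

By (W1), appending a letter multiplies $\psi$ by a factor in $[\beta,1]$. If $z$ is $uv$ or $vu$, then $\tau(z)$ and $\tau(v)$ are both prefixes of $\mathbf j$, and $-\kappa\le\ell(z)-\ell(v)\le\ell(u)+\kappa$. So for every word $w$,
$$\beta^{\ell(u)+\kappa}\le\frac{\psi(w\,\tau(z))}{\psi(w\,\tau(v))}\le\beta^{-\kappa}\qquad(z=uv\text{ or }z=vu).\tag{3}$$
The upper bound in (3) and submultiplicativity give, for all words $x,u$ and all $n\ge0$,
$$\sum_{|v|=n}\psi(xuv\,\tau(uv))\lesssim\psi(xu)\,Z_n.\tag{4}$$
Taking $x=\varnothing$ and summing over $|u|\le K$, we get
$$Z_n+Z_{n+1}+\dots+Z_{n+K}\lesssim Z_n.\tag{5}$$

**Lemma 2.** *If $(Z_n)$ is unbounded, then a compact subset of $R(\mathbf j,\ell)$ carries a probability measure $\nu$ with $\nu[w]\lesssim\psi(w)$ for all words $w$.*

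As in Patterson's construction [P], the masses will be normalised terms of a divergent series.

*Proof.* Call $n\ge1$ a *record* if $Z_n\ge Z_k$ for all $k\le n$. There are records with $Z_n$ arbitrarily large. By (5), every record $n$ satisfies
$$Z_k\lesssim Z_n\qquad(0\le k\le n+K).\tag{6}$$

*Step 1: dividing the mass of one cylinder.* Fix a word $x$, and let $n$ be a record. By (W2), and then by (3) with $u=c$,
$$\psi(x)Z_n\lesssim\sum_{|c|\le K}\sum_{|v|=n}\psi(xcv\,\tau(v))\lesssim\sum_{m=n}^{n+K}\ \sum_{|v|=m}\psi(xv\,\tau(v)).$$
So there is $m\in\{n,\dots,n+K\}$ with
$$D:=\sum_{|v|=m}\psi(xv\,\tau(v))\gtrsim\psi(x)Z_n.$$
Define the *children* $y_v$ of $x$, and their probabilities $p_v$, by
$$y_v=xv\,\tau(xv),\qquad p_v=\frac{\psi(xv\,\tau(v))}{D}\qquad(|v|=m).$$
The cylinders $[y_v]$ are disjoint subsets of $[x]$, and $\sum_vp_v=1$.

For $|u|\le m$, inequalities (4) and (6) give
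$$\sum_{v\succeq u}p_v\lesssim\frac{\psi(xu)\,Z_{m-|u|}}{\psi(x)\,Z_n}\lesssim\frac{\psi(xu)}{\psi(x)},\tag{7}$$
with constants independent of $x$, $u$ and $n$. Also, by (3) with $u=x$,
$$p_v\lesssim\frac{\beta^{-\ell(x)}}{Z_n}\cdot\frac{\psi(y_v)}{\psi(x)}.$$
We now choose the record $n=n(x)$ with $Z_n$ so large that
$$p_v\le\frac{\psi(y_v)}{\psi(x)}\qquad\text{for all }|v|=m.\tag{8}$$

*Step 2: iteration.* Start from the empty word and take children repeatedly. This gives a finitely branching tree, whose infinite branches determine a compact set $E\subset\Sigma$. Each child has the form $z\,\tau(z)$ with $z=xv$, and $|z|$ increases strictly along a branch. Hence $E\subset R(\mathbf j,\ell)$.

The rule $\nu[y_v]=p_v\,\nu[x]$ defines a probability measure $\nu$ on $E$. By (8) and induction,
$$\nu[x]\le\psi(x)\quad\text{for every vertex }x\text{ of the tree.}$$

Now let $[w]$ be any cylinder meeting $E$. Then $x\preceq w\preceq y_v$ for some vertex $x$ and one of its children $y_v$. Write $w=xu$.

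- If $|u|\le|v|$, then (7) gives $\nu[w]\lesssim\nu[x]\,\psi(w)/\psi(x)\le\psi(w)$.
- If $|u|>|v|$, then $y_v$ is the only child of $x$ whose cylinder meets $[w]$. So $\nu[w]=\nu[y_v]\le\psi(y_v)\le\psi(w)$. ∎

## 4. Proof of (a)

**The zero.** Let $\gamma=\min_i\|T_i^{-1}\|^{-1}$. All singular values of $T_w$ lie in $[\gamma^{|w|},2^{-|w|}]$, so
$$\gamma^{h|w|}\le\phi^{s+h}(w)/\phi^s(w)\le2^{-h|w|}\qquad(s,h\ge0).\tag{9}$$
Since $|v|\le|v\,\tau(v)|\le(1+L)|v|$, it follows that
$$h\log2\le P_n(s,\mathbf j)-P_n(s+h,\mathbf j)\le h(1+L)\log(1/\gamma).\tag{10}$$
Thus $P^*(\cdot,\mathbf j)$ is continuous and decreases strictly from $P^*(0,\mathbf j)=\log N$ to $-\infty$. It has a unique zero $s_0$.

**Upper bound.** We may assume $s_0<d$. Fix $a$, let $s_0<s<d$, and put $k=\lfloor s\rfloor$. The set $\pi_a[w]$ lies in a box with sides $O(\alpha_1),\dots,O(\alpha_d)$, where the $\alpha_i$ are the singular values of $T_w$. It is therefore covered by $O(\alpha_1\cdots\alpha_k/\alpha_{k+1}^k)$ cubes of side $\alpha_{k+1}$. So its Hausdorff content satisfies $\mathcal H^s_\infty(\pi_a[w])\lesssim\phi^s(w)$. For every $n$, this gives
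$$\mathcal H^s_\infty\big(\pi_a(R(\mathbf j,\ell))\big)\lesssim\sum_{|v|\ge n}\phi^s(v\,\tau(v)).$$
The right side tends to $0$ because $P^*(s,\mathbf j)<0$. Hence the dimension is at most $s_0$.

**Lower bound.** We may assume $s_0>0$. Take rationals $0<t<s<\min\{s_0,d\}$ with $t\notin\mathbb Z$. Since $P^*(s,\mathbf j)>0$, Lemma 1 gives a weight $\psi\le\phi^s$ for which $(Z_n)$ is unbounded. Lemma 2 gives a probability measure $\nu$ on a compact subset of $R(\mathbf j,\ell)$ with $\nu[w]\lesssim\phi^s(w)$. In particular, $\nu$ has no atoms.

Group pairs of sequences by their longest common prefix. By (2) and (9), for any ball $B\subset\mathbb R^{dN}$,
$$\int_B\iint\frac{d\nu(\mathbf i)\,d\nu(\mathbf k)}{|\pi_a(\mathbf i)-\pi_a(\mathbf k)|^{t}}\,da\lesssim\sum_{w\in\Sigma_*}\frac{\nu[w]^2}{\phi^t(w)}\lesssim\sum_{n\ge0}2^{-(s-t)n}\sum_{|w|=n}\nu[w]<\infty.$$
So for almost every $a$, the image of $\nu$ under $\pi_a$ has finite $t$-energy, and $\dim_H\pi_a(R(\mathbf j,\ell))\ge t$. Let $t\uparrow\min\{s_0,d\}$ along a sequence. ∎

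## 5. Proof of (b)

Let $\psi$ be a weight. By Kingman's theorem there is a constant $\chi\in[\log\beta,0]$ such that, for $\mu$-almost every $\mathbf j$,
$$\log\psi(\mathbf j|_m)=\chi m+o(m).$$
Fix such a $\mathbf j$. Since $0\le\ell(v)\le L|v|$, we have $\log\psi(\tau(v))=\chi\ell(v)+o(n)$ uniformly over $|v|=n$.

By (W1), (W2), (3) and (5), in that order,
$$Z_n\le\sum_{|v|=n}\psi(v)\psi(\tau(v))\lesssim\sum_{|v|=n}\sum_{|c|\le K}\psi(vc\,\tau(v))\lesssim\sum_{m=n}^{n+K}Z_m\lesssim Z_n.$$
Therefore
$$\log Z_n=\log G_n+o(n),\qquad\text{where }G_n=\sum_{|v|=n}\psi(v)e^{\chi\ell(v)}.$$
The numbers $G_n$ do not depend on $\mathbf j$. By (1) and (W1), they satisfy $G_{n+m}\le e^{|\chi|\kappa}G_nG_m$. Fekete's lemma now shows that $\frac1n\log Z_n$ converges to a limit independent of $\mathbf j$.

Apply this to the countably many weights in the sets $\Psi_s$, with $s>0$ rational. By Lemma 1, on a single set of full $\mu$-measure and for every such $s$, the sequence $P_n(s,\mathbf j)$ converges to the largest of the limits belonging to $\Psi_s$. By (10), the functions $P_n(\cdot,\mathbf j)$ have a common Lipschitz constant. Both the convergence and the independence of $\mathbf j$ therefore extend to all $s\ge0$. ∎

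## 6. Complete reducibility cannot be omitted

Take $d=2$, $N=3$, $\ell(v)=|v|$ and $\mathbf j=111\cdots$, which carries an ergodic Dirac measure. For small $\varepsilon>0$, let
$$T_1=\begin{pmatrix}\varepsilon&1/8\\0&1/4\end{pmatrix},\qquad T_2=T_3=\begin{pmatrix}1/4&0\\0&\varepsilon\end{pmatrix}.$$
For each of the $2^n$ words $v\in\{2,3\}^n$, the upper right entry of $T_vT_1^n$ is at least $\frac12 16^{-n}$. Hence $P^*(\frac14,\mathbf j)\ge0$, so $s_0\ge\frac14$.

Let $\delta_w$ be the lower right entry of $T_w$. The first column of $T_1^n$ has norm $\varepsilon^n$, and the second row of $T_w$ has norm $\delta_w$. So $\|T_vT_1^nT_w\|\le\varepsilon^n+\delta_w$ for all words $v,w$, and
$$\sum_{|v|=n}\ \sum_{|w|=8n}\|T_vT_1^nT_w\|^{1/8}\le\big(3^9\varepsilon^{1/8}\big)^n+\Big(3\big(4^{-1/8}+2\varepsilon^{1/8}\big)^8\Big)^n.$$
As $\varepsilon\to0$ the two bases tend to $0$ and $\frac34$, so the right side is summable for small $\varepsilon$. Cover each $[v1^n]$, $|v|=n$, by the cylinders $[v1^nw]$ with $|w|=8n$. Their images under $\pi_a$ have diameter $O(\|T_vT_1^nT_w\|)$. Thus, for every $a$,
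$$\dim_H\pi_a(R(\mathbf j,\ell))\le\tfrac18<\min\{s_0,d\}.$$
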